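\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}
\title[Biholomorphic maps in Hilbert space]{Boundary regularity and continuation of biholomorphic maps in Hilbert space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\inp}[2]{\langle #1 , #2 \rangle}
\newcommand{\vnorm}[1]{\| #1 \|}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\hs}{\mathsf{H}}
\newcommand{\hb}{\mathsf{B}}
\newcommand{\sph}{\mathsf{S}}
\DeclareMathOperator{\imag}{Im}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{exa}{Example}

\begin{document}
\begin{abstract}
We prove Hilbert space versions of Fefferman's mapping theorem and of the continuation theorem of Alexander and Pinchuk. A biholomorphic map between bounded strongly pseudoconvex domains in a Hilbert space extends smoothly to a dense open subset of the boundary. It extends to the whole boundary if the boundary of the target has bounded geometry and finite inner diameter, and the last condition cannot be omitted. If both boundaries have these properties and are uniformly real-analytic and simply connected, then every local equivalence between them extends to a biholomorphic map of the domains.
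\end{abstract}
\maketitle

\section{Introduction and Statement of Results}

Let $D$ and $D'$ be smoothly bounded strongly pseudoconvex domains in $\C^N$, $N\geq2$. Two theorems connect the biholomorphic maps $D\to D'$ with the local geometry of the boundaries. By Fefferman's Theorem \cite{Fe}, every such map extends to a diffeomorphism of the closures. By Pinchuk's Theorem \cite{P1,P2}, which for balls is due to Alexander \cite{Al}, every local equivalence of the boundaries extends to such a map, provided that the boundaries are real-analytic and simply connected.

In a Hilbert space of infinite dimension, Lamel \cite{La} proved the second theorem for the unit ball. The ball has also been characterized among strongly pseudoconvex domains by its automorphism group \cite{KK,BGK}. To our knowledge, neither theorem has been available for general strongly pseudoconvex domains. The usual tools are missing. There is no Bergman kernel, the $\bar\partial$-equation need not be locally solvable (see \cite{Le}), boundaries are not compact, and the traces which enter the Chern--Moser normal form are not defined. In fact, the literal analogue of Fefferman's Theorem is false (Example~\ref{e:helix}). We show that both theorems nevertheless have Hilbert space versions.

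Let $\hs$ be a complex Hilbert space of infinite dimension, not necessarily separable, with unit ball $\hb$ and unit sphere $\sph$. \emph{Smooth} means $C^\infty$ in the sense of Fr\'echet, and a map is smooth up to a part of the boundary if all its derivatives extend continuously to that part. A \emph{biholomorphic} map is a holomorphic bijection with holomorphic inverse. A map is \emph{G\^ateaux-holomorphic} if its restrictions to finite dimensional affine subspaces are holomorphic (see \cite{Di}).

A boundary point $q$ of a domain $D\subset\hs$ is \emph{strongly pseudoconvex} if $D=\{\rho<0\}$ near $q$, where $\rho$ is smooth and, for some $K>0$,
\begin{equation}\label{e:spc}
\vnorm{d\rho(q)}\geq \frac1K,\qquad
\frac{\partial^2\rho(q+\lambda v)}{\partial\lambda\,\partial\bar\lambda}\Big|_{\lambda=0}\geq\frac{\vnorm{v}^2}{K}\quad\text{for } v\in\ker\partial\rho(q).
\end{equation}
The domain is strongly pseudoconvex if all its boundary points are; no uniformity is implied. We call a bounded domain $D$ \emph{tame} if there are a constant $K$ and a smooth defining function $\rho$ on the $1/K$-neighbourhood of $\partial D$ such that
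\begin{enumerate}
\item[(i)] the derivatives of $\rho$ of order at most $3$ are bounded, and \eqref{e:spc} holds at every $q\in\partial D$;
\item[(ii)] any two points of $\partial D$ are joined by a path in $\partial D$ of length at most $K$.
\end{enumerate}
We call $D$ \emph{analytically tame} if, in addition, $\rho$ is real-analytic and
\begin{equation}\label{e:ana}
\vnorm{D^k\rho(q)}\leq K^k k!\qquad (k\geq1)
\end{equation}
at every $q\in\partial D$. In $\C^N$ such bounds follow from compactness when the boundary is connected. For a bounded convex domain, (ii) is automatic and the boundary is simply connected. For instance, the ellipsoids $\vnorm{Z}^2+\real P(Z)<1$, with $P$ a holomorphic quadratic form of norm less than $1$, are analytically tame.

\begin{thm}\label{t:feff}
Let $F\colon D\to D'$ be a biholomorphic map between bounded strongly pseudoconvex domains in $\hs$. There are dense open subsets $\Sigma\subset\partial D$ and $\Sigma'\subset\partial D'$ such that $F$ extends to a smooth diffeomorphism $D\cup\Sigma\to D'\cup\Sigma'$, and $F$ has no cluster value at any point of $\partial D\setminus\Sigma$. If both boundaries are real-analytic, $F$ extends holomorphically across every point of $\Sigma$.

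If $D'$ is tame, then $\Sigma=\partial D$. In particular, a biholomorphic map between tame domains extends to a smooth diffeomorphism of their closures.
\end{thm}

\begin{thm}\label{t:alex}
Let $D,D'\subset\hs$ be analytically tame domains with simply connected boundaries. Let $h\colon U\to\hs$ be G\^ateaux-holomorphic on a connected open neighbourhood of $p\in\partial D$. Suppose that $h(U\cap\partial D)\subset\partial D'$ and that the derivative of $h$ at $p$ is onto. Then $h$ is holomorphic, and it agrees near $p$ with a biholomorphic map between neighbourhoods of $\overline{D}$ and $\overline{D'}$ which takes $D$ onto $D'$.
\end{thm}

The case $D=D'=\hb$ is the theorem of \cite{La}, which we shall use. A \emph{local equivalence} between hypersurfaces $M$ and $M'$ is a germ of a biholomorphic map, at a point of $M$, which takes $M$ into $M'$. A point of $M$ is \emph{spherical} if there is a local equivalence with $\sph$ at that point. Together, the two theorems give the following.

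\begin{cor}
Two analytically tame domains with simply connected boundaries are biholomorphic if and only if there is a local equivalence between their boundaries. Such a domain is biholomorphic to $\hb$ if and only if it has a spherical boundary point.
\end{cor}

Our proof of Theorem~\ref{t:feff} follows the plan of Pinchuk and Khasanov \cite{PK} and Forstneri\v c \cite{Fo}, which rests on Webster's totally real lift of the boundary \cite{We}. For localization in $\C^N$ see \cite{FR}, and for the real-analytic case see \cite{Lw,P1}. Two changes make this plan work in $\hs$. First, we take limits of rescaled maps in an ultrapower of $\hs$. Unlike weak limits, these limits preserve norms, compositions and inverses. Second, we reflect along one complex line at a time, and recover Fr\'echet derivatives by polarization.

For Theorem~\ref{t:alex} we use Segre varieties, as in \cite{BER} and \cite{La}, to control a local equivalence by its $2$-jet. The main difficulty is to bound that jet. In $\C^N$ this was done by means of Chern--Moser theory \cite{P2,Vi}. We use a rescaling argument instead. Its underlying principle, that a degenerating sequence of maps forces sphericity, is familiar from the study of automorphism groups (see e.g.\ \cite{Sc}).

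We deduce Theorems~\ref{t:feff} and~\ref{t:alex} from two more detailed statements. The first is local.

\begin{thm}\label{t:local}
Let $F\colon D\to D'$ be a biholomorphic map between bounded domains in $\hs$, and let $p\in\partial D$ and $p'\in\partial D'$ be strongly pseudoconvex points. Suppose that $F(Z_j)\to p'$ for some sequence $Z_j\to p$. Then $F$ and $F^{-1}$ are smooth up to the boundary near $p$ and $p'$. If the boundaries are real-analytic near these points, $F$ extends to a local equivalence at $p$.
\end{thm}

Thus the global extension in Theorem~\ref{t:alex} also exists for a biholomorphic map between one-sided neighbourhoods of $p$ and $p'$ which has $p'$ as a cluster value at $p$. For the second statement, define the \emph{size} of a local equivalence $h$ at $q$ to be
\[ \max\left\{\vnorm{Dh(q)},\ \vnorm{Dh(q)^{-1}},\ \vnorm{D^2h(q)}\right\}. \]
A \emph{global equivalence} is a bijection $M\to M'$ which extends at each point to a local equivalence, of size bounded independently of the point.

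\begin{thm}\label{t:bound}
Let $M$ and $M'$ be the boundaries of analytically tame domains.
\begin{enumerate}
\item[(a)] If one point of $M$ is spherical, then all are. If in addition $M$ is simply connected, there is a global equivalence $M\to\sph$.
\item[(b)] If no point of $M$ is spherical, then the sizes of all local equivalences between $M$ and $M'$ have a common bound, and all of them extend to balls of a common radius.
\end{enumerate}
\end{thm}

Part (b) is a Hilbert space version of Vitushkin's theorem on germs of maps \cite{Vi}. We end the introduction by showing that the exceptional set in Theorem~\ref{t:feff} does occur, and that (ii) cannot be dropped from Theorem~\ref{t:feff} or Theorem~\ref{t:alex}.

\begin{exa}\label{e:helix}
Let $\hs=L^2[0,1]$, let $A$ be multiplication by the variable, let $v$ be the constant function $1$, and let $E=(Av)^\perp$. The domain $\{\imag w>\vnorm{z}^2\}\subset E\times\C$ is biholomorphic to $\hb$. As in the examples of Burns and Shnider \cite{BS}, the map $(\zeta,\tau)=(z/\sqrt w,\log w)$ takes it onto the tube
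\[ T=\{\vnorm{\zeta}^2<\sin\imag\tau,\ 0<\imag\tau<\pi\}, \]
and this map is locally biholomorphic at every boundary point other than $0$.

We now wind $T$ into a bounded set by $\psi(\zeta,\tau)=e^{i\tau A}(v+\zeta)$. The derivative of $\psi$ at $0$ is invertible, and real translations of $\tau$ correspond to the unitary maps $e^{itA}$. Moreover,
\[ \vnorm{e^{itA}v-v}^2=2-2\,\frac{\sin t}{t} \]
is small only for small $t$. Hence, for small $\varepsilon$, the map $\psi$ is biholomorphic on the set where $\vnorm{\zeta}<4\varepsilon$ and $|\imag\tau|<4\varepsilon$, with uniform local bounds. So $D'=\psi(\varepsilon T)$ is a bounded domain biholomorphic to $\hb$. Its boundary $\psi(\varepsilon\,\partial T)$ is simply connected and satisfies (i) and \eqref{e:ana}.

As $(z,w)\to0$, we have $t=\varepsilon\real\tau\to-\infty$. The image point stays within $O(\varepsilon)$ of the unit vector $e^{itA}v$, which tends weakly to $0$. A cluster value would therefore have norm both $1-O(\varepsilon)$ and $O(\varepsilon)$. Thus the map $\hb\to D'$ has no cluster value at the corresponding point of $\sph$.
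\end{exa}

\section{Coordinates, limits and some estimates}

We write $a\asymp b$ if $a/b$ lies between two positive constants, and $B(Z,r)$ for an open ball. Objects belonging to the target carry a prime.

\subsection{The model}
Write $\hs=E\times\C$ and $Z=(z,w)$, and put
\[ \rho_0=\vnorm{z}^2-\imag w,\qquad \HH=\{\rho_0=0\},\qquad \HH_+=\{\rho_0<0\}. \]
The Cayley transform $X=(x,y)\mapsto\big(\frac{x}{1+y},\,i\frac{1-y}{1+y}\big)$ takes $\hb$ onto $\HH_+$ and $0$ to $(0,i)$. Under it,
\begin{equation}\label{e:cayley}
-\rho_0=\frac{1-\vnorm{X}^2}{|1+y|^2}.
\end{equation}
By \cite{La}, every local equivalence of $\sph$ extends to an automorphism of $\hb$, and the local equivalences of $\HH$ fixing $0$ are the maps
\begin{equation}\label{e:aut}
h(z,w)=\Big(sU\frac{z+aw}{d},\ s^2\frac{w}{d}\Big),\qquad d=1-2i\inp{z}{a}+bw,
\end{equation}
where $U$ is unitary, $s>0$, $a\in E$, $b\in\C$ and $\imag b=-\vnorm{a}^2$. They satisfy
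\begin{equation}\label{e:factor}
\rho_0\circ h=s^2|d|^{-2}\rho_0.
\end{equation}
An automorphism $A$ of $\hb$ is the composition of a unitary map with a standard M\"obius map \cite{Re}. It is unitary if $A(0)=0$. In general it is biholomorphic near $\overline{\hb}$, and its size on $\sph$ is bounded in terms of $(1-\vnorm{A(0)})^{-1}$.

\subsection{Rescaling}\label{s:scale}
Let $D$ be bounded. We let $q$ range either over the boundary points near a strongly pseudoconvex point, or over the whole boundary if $D$ is tame. In both cases (i) holds on balls of a fixed radius about $q$, and all constants below are independent of $q$. Replacing $\rho$ by $\rho+C\rho^2$ and shrinking the balls, we assume that the complex Hessian of $\rho$ is uniformly positive definite on all of $\hs$ there.

Let $\nu(q)$ be the inner unit normal, and $n(q)$ its complex multiple with $2\partial\rho(q)n(q)=i$. Let $T_q$ be an isometry of $E$ onto $\ker\partial\rho(q)$, normed by the Levi form. Then
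\[ \rho(q+T_qz+wn(q))=\rho_0+\real P(z)+O(\vnorm{z}^3+|w|\vnorm{z}+|w|^2), \]
where $P$ is a holomorphic quadratic form. Taking $w-iP(z)$ as a new variable removes $\real P$. We obtain polynomial automorphisms $\Phi_q$ of $\hs$ with $\Phi_q(q)=0$ such that $\Phi_q^{\pm1}$ have degree at most $2$ and uniformly bounded coefficients. For $t>0$ put
\[ \Delta_t(z,w)=(tz,t^2w),\qquad \Phi_{q,t}=\Delta_t^{-1}\circ\Phi_q,\qquad \rho_{q,t}=t^{-2}\rho\circ\Phi_{q,t}^{-1}. \]
As $t\to0$, $\rho_{q,t}\to\rho_0$ uniformly on bounded sets and uniformly in $q$.

Put $\delta=-\rho$. By the inverse function theorem, each $Z\in D$ close to the part of the boundary under consideration lies on the inner normal at a unique nearby point $q$, its \emph{foot}. There is a $t$ with $t^2\asymp\delta(Z)$ and $\Phi_{q,t}(Z)=(0,i)$. We denote this map $\Phi_{q,t}$ by $\Phi^Z$.

\subsection{Ultrapowers}
Fix a free ultrafilter $\mathcal U$ on the positive integers. ``For most $j$'' means for all $j$ in a member of $\mathcal U$. The ultrapower $\hat\hs$ is the space of bounded sequences in $\hs$ modulo those with $\lim_{\mathcal U}\vnorm{X_j}=0$. It is a Hilbert space for the inner product $\lim_{\mathcal U}\inp{X_j}{Y_j}$, it contains $\hs$ as the constant sequences, and $\hat\hs=\hat E\times\C$ (see \cite{He}). We keep the notation $\HH,\HH_+,\hb,\sph$ in $\hat\hs$.

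Let $(X_j)$ be bounded, and let $h_j$ be uniformly bounded holomorphic maps on $B(X_j,r)$, defined for most $j$. By the Cauchy estimates,
\[ h([Y_j])=[h_j(Y_j)] \]
is well defined and holomorphic on $B([X_j],r)\subset\hat\hs$. We call $h$ the \emph{limit} of the $h_j$. Its derivatives are the limits of those of the $h_j$, and their norms are the $\mathcal U$-limits of the corresponding norms. Limits commute with composition and with adjoints of operators. In particular, a limit of operators is invertible exactly if, for most $j$, the operators are invertible with uniformly bounded inverses.

\subsection{Analytic discs}
In the setting of \S\ref{s:scale}, fix small $r,\varepsilon>0$ and put
\[ \psi_q(X)=\max\{\rho(X)-\varepsilon\vnorm{X-q}^2,\ -\varepsilon r^2/2\} \]
on $D\cap B(q,r)$, and $\psi_q=-\varepsilon r^2/2$ on the rest of $D$. This function is plurisubharmonic. Since $D$ is bounded,
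\begin{equation}\label{e:psi}
\psi_q(X)\leq-c\vnorm{X-q}^2\ \text{ on } D,\qquad \psi_q(Z)\geq-C\delta(Z)\ \text{ if $Z$ has foot $q$}.
\end{equation}

\begin{lem}\label{l:disc}
For each $\theta<1$ there is a $C_\theta$ such that every holomorphic map $\gamma$ of the unit disc into $D$ with $\gamma(0)=Z$ satisfies $\vnorm{\Phi^Z(\gamma(\lambda))}\leq C_\theta$ for $|\lambda|\leq\theta$. For small $\delta(Z)$, the Kobayashi metric of $D$ satisfies
\begin{equation}\label{e:kob}
k_D(Z;v)\asymp\frac{\vnorm{v}}{\delta(Z)^{1/2}}+\frac{|\partial\rho(Z)v|}{\delta(Z)}.
\end{equation}
\end{lem}

\begin{proof}
Let $\Phi^Z=\Phi_{q,t}$. By \eqref{e:psi} and subharmonicity of $\psi_q\circ\gamma$, the mean of $\vnorm{\gamma-q}^2$ on every circle about $0$ is at most $Ct^2$. So $(z,w)=\Phi_q\circ\gamma$ is $O(t)$ for $|\lambda|\leq\sqrt\theta$. On $\Phi_q(D)$ we have $\imag w\geq-C\vnorm{(z,w)}^2$. Hence the function $w/t^2$, which equals $i$ at $0$, has imaginary part bounded below for $|\lambda|\leq\sqrt\theta$. It is therefore bounded for $|\lambda|\leq\theta$, and the first claim follows.

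The Cauchy estimates now give $k_D(Z;v)\geq c\vnorm{D\Phi^Z(Z)v}$. The opposite inequality holds because $\Phi^Z(D)$ contains a fixed ball about $(0,i)$. Finally, the $w$-component of $D\Phi_q(Z)v$ is $-2i\,\partial\rho(q)v$, and $\partial\rho(q)-\partial\rho(Z)=O(t^2)$. This gives \eqref{e:kob}.
\end{proof}

We shall use two families of discs. For a small fixed $r_1$, the \emph{normal discs} $\lambda\mapsto q+r_1(1-\lambda)\nu(q)$, $|\lambda|<1$, lie in $D$. Suppose a negative subharmonic function on such a disc is at most $-c$ on a concentric disc of fixed radius. Comparison with $\log|\lambda|$ shows that it is at most $-c'\delta(Z)$ at the points $Z$ with foot $q$. We refer to this as the Hopf Lemma.

Next, work in the coordinates $\Phi_q$ and fix a unit vector $e\in E$. For each small $r$, and all $Z$ close enough to $0$, we have $\rho(Z+\lambda(e,0))>0$ when $|\lambda|=r$. The part of the disc $|\lambda|<r$ which lies in $D$ thus has its boundary in $\partial D\cap B(0,2r)$. We call these sets \emph{tangential slices}.

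\subsection{Regularity along lines}
The next lemma is a quantitative relative of Boman's Theorem \cite{Bo}.

\begin{lem}\label{l:lines}
Let $u$ be a continuous map from a ball $O$ in a real Hilbert space $V$ into a Hilbert space, and let $v_0\in V$, $\varepsilon>0$. Suppose that for all $x\in O$ and $\vnorm{v-v_0}\leq\varepsilon$, the map $t\mapsto u(x+tv)$ is $C^m$ near $0$, and that its $j$th derivative at $0$ has norm at most $A_j$ for $1\leq j\leq m$. Then $u$ is $C^{m-1}$, and $\vnorm{D^ju}\leq(3/\varepsilon)^jA_j$ for $1\leq j<m$.
\end{lem}

\begin{proof}
If $T$ is symmetric and $j$-linear and $P(v)=T(v,\dots,v)$, then
\[ 2^jj!\,T(x_1,\dots,x_j)=\sum_{\epsilon_i=\pm1}\epsilon_1\cdots\epsilon_j\,P(v_0+\epsilon_1x_1+\dots+\epsilon_jx_j). \]
Taking $\vnorm{x_i}=\varepsilon/j$ gives $\vnorm{T}\leq(3/\varepsilon)^j\sup_{\vnorm{v-v_0}\leq\varepsilon}\vnorm{P(v)}$.

Restrict $u$ to a finite dimensional subspace containing $v_0$, and mollify it there. The bounds on directional derivatives persist, so the mollifications satisfy the asserted bounds for all $j\leq m$. They converge locally uniformly, and hence, by interpolation, locally in $C^{m-1}$. The restriction of $u$ is thus $C^{m-1}$ with Lipschitz derivatives, and all bounds are independent of the subspace. The derivatives on different subspaces are compatible, so they define bounded multilinear maps on $V$. Taylor's formula holds with uniform remainders, which shows that these are Fr\'echet derivatives.
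\end{proof}

\section{Proof of Theorems~\ref{t:local} and~\ref{t:feff}}

We begin with Theorem~\ref{t:local}, and write $G=F^{-1}$.

\subsection{Continuous extension}
Choose a ball $B_0\subset D$ about $p+r_1\nu(p)$ whose image under $F$ has positive distance from $\partial D'$. By \eqref{e:psi}, $\psi'_{q'}\circ F\leq-c$ on $B_0$ for all $q'$ near $p'$. For $q$ near $p$, the ball $B_0$ contains a concentric subdisc of fixed radius of the normal disc at $q$. The Hopf Lemma gives $\psi'_{q'}(F(Z))\leq-c\delta(Z)$ for $Z$ near $p$. If $F(Z)$ is near $p'$, we take $q'$ to be its foot and get $\delta(Z)\leq C\delta'(F(Z))$.

The same argument applies to $G$. So there are neighbourhoods $U$ of $p$ and $U'$ of $p'$ such that
\begin{equation}\label{e:dist}
\delta'(F(Z))\asymp\delta(Z)\qquad\text{if } Z\in D\cap U \text{ and } F(Z)\in U'.
\end{equation}
Since $F$ preserves the Kobayashi metric, \eqref{e:kob} gives, at the same points,
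\begin{equation}\label{e:der}
\vnorm{DF}\leq C\delta^{-1/2},\qquad |\partial\rho'(F)\,DF\,v|\leq C\big(\delta^{1/2}\vnorm{v}+|\partial\rho\, v|\big).
\end{equation}

Two points of $D$ near $p$, at distance $\ell$, are joined by a path in $D$ of length $O(\ell)$ along which the integral of $\delta^{-1/2}$ is $O(\ell^{1/2})$. Indeed, one moves both points by $C\ell\,\nu(p)$ and joins the results by a segment. Start such paths at a point $Z_j$ with $j$ large, so that $F(Z_j)$ is close to $p'$. If $\ell$ is small, \eqref{e:der} shows that their images cannot leave $U'$. Hence \eqref{e:dist} and \eqref{e:der} hold at all points of $D$ near $p$, and $F$ is H\"older continuous there. It extends continuously to the boundary near $p$, with boundary values in $\partial D'$ and $F(p)=p'$. The same holds for $G$.

The hypothesis of the theorem is now satisfied at every boundary point near $p$. It is therefore enough to prove $C^m$ regularity in a neighbourhood of $p$ which may depend on $m$.

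\subsection{Transversality}
We claim that near $p$
\begin{equation}\label{e:trans}
\partial\rho'(F(Z))\circ DF(Z)=\mu(Z)\,\partial\rho(Z)+O(\delta(Z)^{1/2}),\qquad |\mu(Z)|\asymp1.
\end{equation}
Let $q$ be the foot of $Z$, and define $\mu(Z)$ by requiring that the error term vanish on $n(q)$. Everything except the lower bound for $|\mu|$ follows from \eqref{e:der}. Suppose that $\mu(Y_j)\to0$ for some sequence $Y_j\to p$, and put
\[ F_j=\Phi'^{F(Y_j)}\circ F\circ(\Phi^{Y_j})^{-1}. \]
For $\theta<1$ let $\Omega_\theta\subset\HH_+$ be the Cayley image of $\theta\hb$. It lies in $\Phi^{Y_j}(D)$ for large $j$. Applying Lemma~\ref{l:disc} in $D'$ to the images of the linear discs in $\theta\hb$, we see that the $F_j$ are uniformly bounded on $\Omega_{\theta^2}$. They thus have a limit $F_\infty$, holomorphic on $\HH_+\subset\hat\hs$, which fixes $(0,i)$. By \eqref{e:dist}, $\rho_0\circ F_\infty\asymp\rho_0$. In particular $F_\infty$ maps $\HH_+$ into itself. The same is true of the limit of the $F_j^{-1}$, so $F_\infty$ is an automorphism of $\HH_+$.

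In the ball, $F_\infty$ becomes a unitary map $A$. By \eqref{e:cayley}, $|1+y\circ A|\asymp|1+y|$ on $\hb$. So $A$ fixes $(0,-1)$, whence $y\circ A=y$ and $w\circ F_\infty=w$. It follows that $\partial_w(w\circ F_j)(0,i)$ tends to $1$ along $\mathcal U$. If $\Phi^{Y_j}=\Phi_{q,t}$ and $\Phi'^{F(Y_j)}=\Phi'_{q',t'}$, this derivative equals
\[ -2i\,(t/t')^2\,\partial\rho'(q')\,DF(Y_j)\,n(q). \]
Here $t\asymp t'$, and replacing $q'$ by $F(Y_j)$ makes an error $O(\delta(Y_j)^{1/2})$. So the derivative tends to $0$. This contradiction proves \eqref{e:trans}. By symmetry, \eqref{e:trans} also holds for $G$.

\subsection{The lift}
Use the coordinates $\Phi_p$ and $\Phi'_{p'}$, so that $p=p'=0$. Put $\pi(Z)=\rho_z(Z)/\rho_w(Z)\in E^*$, and consider near the origin of $\hs\times E^*$ the sets
\[ N=\{(Z,\pi(Z))\colon Z\in\partial D\},\qquad W=\{(Z,\xi)\colon \vnorm{\xi-\pi(Z)}<\delta(Z)\}. \]
For some $\beta\in E^*$, the tangent space of $N$ at $0$ is
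\[ V=\{(z,u,-2i\inp{\cdot}{z}+u\beta)\colon z\in E,\ u\in\R\}. \]
After the substitution $\xi\mapsto\xi-w\beta$, this is the product of $\R\subset\C$ with the graph of a conjugate linear isomorphism $E\to E^*$. Hence $\hs\times E^*=V\oplus iV$.

For $(Z,\xi)\in W$ put $\tilde F(Z,\xi)=(F(Z),\xi')$, where $dw+\xi'dz$ is proportional to $(dw+\xi\,dz)\circ DG(F(Z))$. We have $dw+\xi\,dz=\partial\rho(Z)/\rho_w(Z)+O(\delta)$. So \eqref{e:der} and \eqref{e:trans}, applied to $G$, show that $\xi'$ is well defined and that
\[ \xi'=\pi'(F(Z))+O(\delta(Z)^{1/2}). \]
Thus $\tilde F$ is bounded and holomorphic on $W$. It extends continuously to $N$, maps $N$ into $N'$, and satisfies $\dist(\tilde F,N')\leq C\delta^{1/2}$.

\subsection{Reflection}
Let $\varphi$ be a smooth parametrization of $N$ by a neighbourhood of $0$ in $V$, with $\varphi(0)=0$ and $D\varphi(0)$ the inclusion. Fix $m\geq3$, let $k=2m+2$, and put
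\[ \varphi_k(x+iy)=\sum_{j=0}^k\frac{i^j}{j!}D^j\varphi(x)(y,\dots,y),\qquad x,y\in V. \]
This is a local diffeomorphism with $D\varphi_k(0)=I$. The conjugate linear part of its derivative is $O(\vnorm{y}^k)$, because the sum expressing it telescopes. The same bound follows for the inverse of the derivative. Define $\varphi'$ and $\varphi_k'$ likewise.

The map $\Lambda(Z,\xi)=(\delta(Z),\xi-\pi(Z))$ is a submersion which defines $N$. So there is a $v_0\in V$ with $D\Lambda(0)(iv_0)=(1,0)$. Let $x\in V$ be small, let $v$ be close to $v_0$, and let $|\lambda|\leq r$ and $\imag\lambda>0$, with $r$ small. Then $\Lambda(\varphi_k(x+\lambda v))/\imag\lambda$ is close to $(1,0)$. Hence $\delta\asymp\imag\lambda$ at the point $\varphi_k(x+\lambda v)$, and $W$ contains a ball of radius $c\imag\lambda$ about it. In particular $\vnorm{D\tilde F}\leq C/\imag\lambda$ there. The map
\[ \gamma(\lambda)=(\varphi_k')^{-1}\circ\tilde F\circ\varphi_k(x+\lambda v)\in V'\oplus iV' \]
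has imaginary part $O((\imag\lambda)^{1/2})$, so the chain rule gives
\[ \vnorm{\gamma_{\bar\lambda}}\leq C(\imag\lambda)^{-1}\big((\imag\lambda)^k+(\imag\lambda)^{k/2}\big)\leq C(\imag\lambda)^m. \]
The constants do not depend on $x$ or $v$.

Extend $\gamma$ continuously to the disc $|\lambda|\leq r$ by $\gamma(\bar\lambda)=\overline{\gamma(\lambda)}$, the bar denoting conjugation with respect to $V'$. The Cauchy--Pompeiu formulas for the two half discs add up to
\[ \gamma(t)=\frac1{2\pi i}\int_{|\lambda|=r}\frac{\gamma(\lambda)}{\lambda-t}\,d\lambda-\frac1\pi\int_{|\lambda|<r}\frac{\gamma_{\bar\lambda}(\lambda)}{\lambda-t}\,dA(\lambda). \]
For real $t$ we have $|\imag\lambda|\leq|\lambda-t|$. So for real $|t|<r/2$ we may differentiate $m-1$ times under the integral signs, with uniform bounds. By Lemma~\ref{l:lines}, $u=(\varphi')^{-1}\circ\tilde F\circ\varphi$ is $C^{m-2}$ near $0$. As $m$ is arbitrary, $F|_{\partial D}$ is smooth near $p$.

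It remains to bound the derivatives of $F$ inside $D$. For $v\in\hs$, the complex vector field
\[ \mathcal D_v=\partial_v-\frac{\partial_v\rho}{\rho_{\bar w}}\,\frac{\partial}{\partial\bar w} \]
is tangent to $\partial D$ and acts on holomorphic functions as $\partial_v$. Let $v_1,\dots,v_m$ be unit vectors and $\ell$ a linear functional of norm one. Consider a finite dimensional affine subspace parallel to the $v_i$, to $(e,0)$ and to the $w$-axis. On its intersection with $D$, the function $\ell\circ F$ is harmonic, and near $0$ it is continuous up to the boundary with smooth boundary values. By regularity for the Dirichlet problem it is smooth up to the boundary there. The boundary values of $\ell(D^mF(v_1,\dots,v_m))$ are therefore
\[ \ell\big(\mathcal D_{v_1}\cdots\mathcal D_{v_m}(F|_{\partial D})\big). \]
These are bounded near $0$ independently of all choices. The maximum principle on tangential slices now bounds $\vnorm{D^mF}$ in $D$ near $0$. So $D^{m-1}F$ is Lipschitz there, and extends continuously to the boundary. The same applies to $G$.

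If the boundaries are real-analytic, we take $\varphi$ and $\varphi'$ real-analytic, and use their holomorphic extensions in place of $\varphi_k$ and $\varphi_k'$. Then $\gamma$ is holomorphic and uniformly bounded on $|\lambda|<r$. Lemma~\ref{l:lines} gives $\vnorm{D^ju}\leq C^jj!$ on a fixed ball, for all $j\geq1$. So $u$ extends holomorphically to a ball in $V\oplus iV$. The map $\varphi'\circ u\circ\varphi^{-1}$ agrees with $\tilde F$ on the images of the half discs, which cover an open set. Its first component is therefore independent of $\xi$, and extends $F$. The same holds for $G$, and the two extensions are inverse to each other. This proves Theorem~\ref{t:local}.\qed

\subsection{Proof of Theorem~\ref{t:feff}}
Let $\Sigma$ be the set of points of $\partial D$ at which $F$ has a cluster value, and define $\Sigma'$ likewise for $G$. Such cluster values are boundary points. By Theorem~\ref{t:local}, $\Sigma$ and $\Sigma'$ are open and $F$ has the asserted extensions.

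Near any $p\in\partial D$, the complex normal line meets $D$ in a plane domain with a smooth boundary arc. A bounded holomorphic map of the disc into a Hilbert space has radial limits, in norm, almost everywhere. Hence almost every point of this arc lies in $\Sigma$. So $\Sigma$ is dense, and so is $\Sigma'$.

Now let $D'$ be tame and $p\in\partial D$. Put
\[ L=\{X\in D'\colon\dist(X,\partial D')\geq r_1/2\}, \]
where $r_1$ is the radius of the normal discs of $D'$. Each point of $L$ is joined by a segment in $L$ to a point $q'+r_1\nu'(q')/2$. By (ii), any two points of the latter kind are joined by a path of bounded length in $L$. So $L$, and hence $G(L)$, has finite Kobayashi diameter.

By \eqref{e:kob}, along a path of bounded Kobayashi length which starts at a point $Z$ close to $p$, the function $\delta$ stays $O(\delta(Z))$, and the length of the path is $O(\delta(Z)^{1/2})$. Therefore $G(L)$ has positive distance from $p$. By \eqref{e:psi}, $\psi_q\circ G\leq-c$ on $L$ for $q$ near $p$.

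Let $Z$ be near $p$, with foot $q$. Then $F(Z)\notin L$, and the Hopf Lemma in $D'$ gives
\[ -C\delta(Z)\leq\psi_q(G(F(Z)))\leq-c\,\delta'(F(Z)). \]
Now \eqref{e:kob} yields $\vnorm{DF}\leq C\delta^{-1/2}$ near $p$. So $F$ has a limit along the normal at $p$, and $p\in\Sigma$.\qed

\section{Proof of Theorem~\ref{t:bound}}

We say that a real-analytic hypersurface $\{\rho=0\}$ is \emph{$K$-bounded} at $q$ if \eqref{e:spc} and \eqref{e:ana} hold there. Fix a conjugation on $E$, and write $X\cdot Y=\inp{X}{\bar Y}$ and $\bar h(\zeta)=\overline{h(\bar\zeta)}$. Then $\rho$ has a complexification $\rho(Z,\zeta)$, holomorphic and bounded on a ball about $(q,\bar q)$. The radius and the bound depend only on $K$.

Give $z$ weight $1$ and $w$ weight $2$. In $\rho_{q,t}$, the terms of weight $k\geq2$ carry the factor $t^{k-2}$. So the hypersurfaces $\{\rho_{q,t}=0\}$, $0<t\leq1$, are $K_1$-bounded at $0$, with $K_1$ depending only on $K$. Moreover, as $t\to0$, the complexification of $\rho_{q,t}$ tends to that of $\rho_0$ uniformly on every ball.

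\subsection{Segre varieties}

\begin{prop}\label{p:segre}
For every $K$ there are $r,C>0$ with the following property. Let $M$ and $M'$ be $K$-bounded at $q$ and $q'$, and let $h$ be a local equivalence of size at most $K$ at $q$, with $h(q)=q'$. Then $h$ extends biholomorphically to $B(q,r)$, with $\vnorm{h-q'}\leq C$. The extension is a local equivalence of size at most $C$ at every point of $M\cap B(q,r)$.
\end{prop}

\begin{proof}
Call a holomorphic germ \emph{controlled} if it extends to a ball, and is bounded there, with radius and bound depending only on $K$. It suffices to show that $h$ is controlled. The other assertions then follow from the Cauchy estimates and the identity theorem, after shrinking $r$.

In the coordinates $\Phi_q$, with $\zeta=(\chi,\tau)$, the equation $\rho(Z,\zeta)=0$ reads $w=Q(z,\zeta)$, or equivalently $\tau=\bar Q(\chi,Z)$. Here $Q$ is controlled, and equals $\tau+2i\,z\cdot\chi$ up to terms of weight at least $3$. Taking $w-Q(z,0,0)$ as a new variable, we arrange that $Q(z,0,0)=0$. Since $\rho$ is real, also $Q(0,\chi,0)=0$. Do the same for $M'$, and write $h=(f,g)$. Then $g_z(0)=0$, and $f_z(0)^{-1}$ is bounded in terms of $K$.

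For $Z=(z,Q(z,\zeta))$ near $0$, the mapping equation and its derivative in $z$ are
\begin{align*}
g(Z)&=Q'(f(Z),\bar h(\zeta)),\\
(g_z+g_wQ_z)(f_z+f_wQ_z)^{-1}&=Q'_z(f(Z),\bar h(\zeta)).
\end{align*}
The map $(z',\zeta')\mapsto(z',Q'(z',\zeta'),Q'_z(z',\zeta'))$ has a controlled inverse at $0$. Writing $j^1h=(h,Dh)$, we obtain
\begin{equation}\label{e:refl}
\bar h(\zeta)=R\big(z,\zeta,j^1h(z,Q(z,\zeta))\big),
\end{equation}
where $R$ is controlled at $(0,0,j^1h(0))$.

Put $z=0$ in \eqref{e:refl}, differentiate once in $\zeta$, and put $\tau=0$. Since $Q(0,\chi,0)=0$, the right hand side then involves $h$ only through its $2$-jet at $0$. So $\chi\mapsto j^1\bar h(\chi,0)$ is controlled. The conjugate of \eqref{e:refl} now shows that
\[ h(z,Q(z,\chi,0))=\bar R\big(\chi,(z,Q(z,\chi,0)),j^1\bar h(\chi,0)\big) \]
is a controlled function of $(z,\chi)$.

Let $e\in E$ be any unit vector. For $x,y\in\C$ we have $Q(xe,y\bar e,0)=xy\,q_e(x,y)$, where $q_e$ is controlled and $q_e(0,0)=2i$. Taking $y\,q_e(x,y)$ as a new variable, we see that $(x,y)\mapsto h(xe,xy)$ extends to a polydisc $|x|,|y|\leq r_2$ and is bounded there by $C$. Neither $r_2$ nor $C$ depends on $e$. Expand $h=\sum h_{jk}(z)w^k$, with $h_{jk}$ homogeneous of degree $j$. Then
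\[ h(xe,xy)=\sum h_{jk}(e)\,x^{j+k}y^k, \]
so $\vnorm{h_{jk}(e)}\leq Cr_2^{-j-2k}$. The Taylor series of $h$ thus converges, with sum at most $4C$ in norm, for $\vnorm{z}<r_2/2$ and $|w|<r_2^2/2$.
\end{proof}

\subsection{Normalized germs}
Consider two hypersurfaces whose defining functions $\rho,\rho'$ agree with $\rho_0$ up to terms of weight at least $3$. Call a local equivalence $h=(f,g)$ between them \emph{normalized} if $h(0)=0$ and $d(\rho'\circ h)(0)=d\rho(0)$. Comparing terms of weight at most $2$ shows that, at $0$,
\[ g_z=0,\qquad g_w=1,\qquad g_{zz}=0,\qquad f_z\text{ is unitary}. \]
We measure the rest of the $2$-jet at $0$ by
\[ \sigma(h)=\max\big\{\vnorm{f_w},\vnorm{f_{zz}},\vnorm{g_{zw}},\vnorm{f_{zw}}^{1/2},|g_{ww}|^{1/2},\vnorm{f_{ww}}^{1/3}\big\}. \]
Then $\sigma(\Delta_t^{-1}\circ h\circ\Delta_t)=t\sigma(h)$.

A map \eqref{e:aut} is normalized if $s=1$. In that case $f_w(0)=Ua$ and $g_{ww}(0)=-2b$. Since $\vnorm{a}^2\leq|b|$, differentiation gives
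\begin{equation}\label{e:sigma}
|b|^{1/2}\leq\sigma(h)\leq4|b|^{1/2}.
\end{equation}

Normalized germs with $\sigma\leq1$ have bounded size. By Proposition~\ref{p:segre}, a sequence of such germs between hypersurfaces $\{\rho_{q_j,t_j}=0\}$ and $\{\rho'_{q'_j,t'_j}=0\}$, with $t_j,t_j'\leq1$, has a limit. This limit is a normalized local equivalence between the limit hypersurfaces in $\hat\hs$, and $\sigma$ passes to the limit.

\subsection{The spherical case}

\begin{lem}\label{l:sphere}
Let $M$ be a hypersurface in a Hilbert space which is $K$-bounded at every point. There is a $K_0$ such that for each local equivalence $h$ from $M$ to $\sph$, at any point $q$, some automorphism $A$ of $\hb$ makes the size of $A\circ h$ at $q$ at most $K_0$. Consequently $h$ continues along every path in $M$.
\end{lem}

\begin{proof}
By a unitary map and the Cayley transform, replace $\sph$ by $\HH$ and $h(q)$ by $0$. Use the coordinates $\Phi_q$. Composing with maps \eqref{e:aut}, and choosing first $s$, then $a$, then $\real b$, we make $h$ normalized with
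\[ f_w(0)=0,\qquad \real g_{ww}(0)=0. \]
It is enough to bound $\sigma$ on such germs. Suppose that $t_j=1/\sigma(h_j)\to0$. The limit of the germs $\Delta_{t_j}^{-1}\circ h_j\circ\Delta_{t_j}$ is then a normalized map \eqref{e:aut} with $\sigma=1$, $a=0$ and $\real b=0$. But then $b=0$, which contradicts \eqref{e:sigma}.

By Proposition~\ref{p:segre}, $A\circ h$ extends to $B(q,r)$, with $r$ independent of $h$ and $q$. As $A^{-1}$ is biholomorphic near $\sph$, the germ $h$ continues to all of $M\cap B(q,r)$.
\end{proof}

From now on $M$ and $M'$ are as in Theorem~\ref{t:bound}. Lemma~\ref{l:sphere} proves the first statement of (a). If $M$ is also simply connected, it gives a single valued map $h\colon M\to\sph$ which is a local equivalence at every point. We bound its size.

Suppose the size of $h$ at $q$ is at most $K_2$. The automorphism $A$ of Lemma~\ref{l:sphere} then has size bounded in terms of $K_2$ at one point of $\sph$. After composing with unitary maps, write it in the form \eqref{e:aut}. The parameters $s^{\pm1},a,b$ are bounded. Evaluating at $(0,i)$, where $\real d\geq1$, and using \eqref{e:cayley} and \eqref{e:factor}, we find that $\vnorm{A(0)}$ is bounded away from $1$. So $A^{-1}$ has bounded size on all of $\sph$. The size of $h$ on $M\cap B(q,r)$ is thus bounded in terms of $K_2$, while $r$ does not depend on $K_2$. By (ii), a bounded number of such steps reaches every point of $M$. Hence $h$ has bounded size on $M$.

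By Proposition~\ref{p:segre}, the local inverses of $h$ extend to balls of a fixed radius, so they continue along all paths in $\sph$. Since $\sph$ is simply connected, $h$ has a global inverse. This proves (a).

\subsection{Sphericity of the ultrapower}
Let $\hat M=\{[q_j]\colon q_j\in M\}\subset\hat\hs$. It is the zero set of the function $\hat\rho([X_j])=\lim_{\mathcal U}\rho(X_j)$, and it is $K$-bounded at every point. By (ii) it is path connected, since a sequence of uniformly Lipschitz paths in $M$ defines a path in $\hat M$.

\begin{lem}\label{l:descent}
If $\hat M$ has a spherical point, then so does $M$.
\end{lem}

\begin{proof}
By Lemma~\ref{l:sphere}, all points of $\hat M$ are spherical. Let $\phi$ be a local equivalence from $\hat M$ to the sphere of $\hat\hs$ at a point $q\in M$. We show that $\phi$ maps $\hs$ locally onto an affine subspace. Put $\Xi(Z)=D\phi(Z)^{-1}D^2\phi(Z)$.

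The function $\phi(Z)\cdot\bar\phi(\zeta)-1$ is the product of $\hat\rho(Z,\zeta)$ and a nonvanishing holomorphic function. Differentiating this relation once and twice in $Z$, we find that
\begin{equation}\label{e:geod}
\hat\rho_{ZZ}(Z,\zeta)(v,v)=\hat\rho_Z(Z,\zeta)\,\Xi(Z)(v,v)
\end{equation}
whenever
\begin{equation}\label{e:constr}
\hat\rho(Z,\zeta)=0,\qquad\hat\rho_Z(Z,\zeta)v=0.
\end{equation}
Fix $Z\in\hs$ near $q$. Choose $\zeta\in\hs$ near $\bar q$ and $0\neq v\in\hs$ satisfying \eqref{e:constr}. By nondegeneracy of the Levi form, the two equations \eqref{e:constr} have independent differentials in $\zeta$.

The left hand sides of \eqref{e:geod} and \eqref{e:constr}, as functions of $\zeta$, are induced by scalar functions on $\hs$. By the Riesz Theorem, their differentials at a point of $\hs$ are given by vectors of $\hs$, and so vanish on $\hs^\perp\subset\hat\hs$. Every $\eta\in\hs^\perp$ is thus tangent to the submanifold of those $\zeta\in\hat\hs$ which satisfy \eqref{e:constr}. Differentiating \eqref{e:geod} along $\eta$ gives
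\[ 0=\hat\rho_{Z\zeta}\big(\Xi(Z)(v,v),\eta\big)=\big(\hat L\,\Xi(Z)(v,v)\big)\cdot\eta. \]
Here $\hat L$ is induced by the operator $L$ on $\hs$ which represents $\rho_{Z\zeta}(Z,\zeta)$. This operator is invertible, because the complex Hessian of $\rho$ at $q$ is positive definite. Hence $\Xi(Z)(v,v)\in\hat L^{-1}\hs=\hs$. By the implicit function theorem, the vectors $v$ which occur here fill an open subset of $\hs$. So $\Xi(Z)$ maps $\hs\times\hs$ into $\hs$.

Let $\Pi$ be the orthogonal projection onto the complement of $\hs_1=D\phi(q)\hs$. Along lines in $\hs$, the map $Y(Z)=\Pi D\phi(Z)|_{\hs}$ solves the linear equation $\partial_vY=Y\circ\Xi(v,\cdot)$, and $Y(q)=0$. So $Y=0$, and $\phi|_\hs$ is a local biholomorphism onto $\phi(q)+\hs_1$. This affine subspace is transversal to the unit sphere, so it meets it in a sphere of positive radius. Therefore $q$ is a spherical point of $M$.
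\end{proof}

\subsection{The nonspherical case}
Let $h$ be a local equivalence from $M$ to $M'$ at $q$, and let $q'=h(q)$. Comparison of the Levi forms shows that $d(\rho'\circ h)(q)=s^2d\rho(q)$ for some $s=s(h)>0$. For every $t>0$, the germ
\[ h^{[t]}=\Phi'_{q',st}\circ h\circ\Phi_{q,t}^{-1} \]
is normalized, and $\sigma(h^{[t]})=t\sigma(h^{[1]})$. Define the \emph{scales} of $h$ in the source and the target by
\[ t(h)=\min\big\{1,\ 1/s,\ 1/\sigma(h^{[1]})\big\},\qquad t'(h)=s\,t(h). \]
Both are at most $1$, and $\sigma(h^{[t(h)]})\leq1$. If both are small, $h$ resembles a linear fractional map near its pole. The next lemma expresses the effect of moving away from the pole.

\begin{lem}\label{l:step}
There is an $\eta\in(0,1)$ such that, for every local equivalence $h$ with $t(h),t'(h)\leq\eta$, there is a local equivalence $\tilde h$ from $M$ to $M'$ with
\[ t(\tilde h)\geq2t(h),\qquad t'(\tilde h)\leq t'(h). \]
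\end{lem}

\begin{proof}
Otherwise there are local equivalences $h_j$ at points $q_j$, with scales $t_j,t_j'\to0$, for which no such $\tilde h$ exists. Put $q_j'=h_j(q_j)$ and $k_j=h_j^{[t_j]}$. Then $\sigma(k_j)=1$, and $k_j$ maps $M_j=\{\rho_{q_j,t_j}=0\}$ into $M_j'=\{\rho'_{q_j',t_j'}=0\}$. The limit $k$ is a map \eqref{e:aut} with $s=1$, and $b\neq0$ by \eqref{e:sigma}. Fix a real number $u$ of large modulus, with its sign chosen so that $1+bx\neq0$ for $x$ between $0$ and $u$.

We first continue the $k_j$ along the segment from $0$ to $(0,u)$. Choose points $X_j(x)\in M_j$ tending to $(0,x)$, with $X_j(0)=0$. Choose $K$ larger than the size of $k$ along the segment. Take it so large that, for most $j$, $M_j$ and $M_j'$ are $K$-bounded in a ball about $0$ whose radius exceeds the norms on the segment and on its image. Divide the segment into steps shorter than half the radius $r$ given by Proposition~\ref{p:segre}.

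Suppose that, for most $j$, $k_j$ has size at most $K$ at $X_j(x)$, where $x$ is a division point. Then $k_j$ extends to $B(X_j(x),r)$. By the identity theorem, the limit of these extensions is still $k$. So $k_j$ has size at most $K$ at the next division point, for most $j$. After finitely many steps we reach $X_j(u)$. In the original coordinates, we have obtained local equivalences $\tilde h_j$ at the points $\tilde q_j=\Phi_{q_j,t_j}^{-1}(X_j(u))$. By \eqref{e:factor},
\begin{equation}\label{e:sratio}
\lim_{\mathcal U}\frac{s(\tilde h_j)}{s(h_j)}=\frac1{|1+bu|}.
\end{equation}

Next we compare the coordinates at $q_j$ and $\tilde q_j$. A sequence $\Phi_{q_j,t_j}(Y_j)$ is bounded exactly if
\[ Y_j-q_j=O(t_j),\qquad\partial\rho(q_j)(Y_j-q_j)=O(t_j^2). \]
This holds for $Y_j=\tilde q_j$, and $\partial\rho(\tilde q_j)-\partial\rho(q_j)=O(t_j)$. So the condition is unchanged when $q_j$ is replaced by $\tilde q_j$. The maps $\Phi_{\tilde q_j,t_j}\circ\Phi_{q_j,t_j}^{-1}$ and their inverses are therefore uniformly bounded on bounded sets.

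Their limit $\Theta=(\Theta^1,\Theta^2)$ is an automorphism of $\hat\hs$ with $\rho_0\circ\Theta=\rho_0$. Taking complex Hessians shows that $D\Theta^1$ is bounded, hence constant, and it follows that $\Theta$ is affine. Since $\Theta(0,u)=0$, we get $\Theta(z,w)=(U_1z,w-u)$ with $U_1$ unitary. In the same way, the changes of coordinates in the target have an affine limit $\Theta'$ which preserves $\rho_0$.

The germs $\tilde h_j^{[t_j]}$ thus have the limit $\Delta_{|1+bu|}\circ\Theta'\circ k\circ\Theta^{-1}$. This is a normalized map \eqref{e:aut}. By \eqref{e:factor}, its denominator is $(d\circ\Theta^{-1})/(1+bu)$, where $d$ is that of $k$. Its parameter $b$ is therefore $b/(1+bu)$. By \eqref{e:sigma}, $\tilde\sigma=\lim_{\mathcal U}\sigma(\tilde h_j^{[t_j]})$ satisfies
\[ \Big|\frac{b}{1+bu}\Big|^{1/2}\leq\tilde\sigma\leq4\,\Big|\frac{b}{1+bu}\Big|^{1/2}. \]
Since $t_j$ and $s(\tilde h_j)t_j$ tend to $0$ along $\mathcal U$, the minimum defining $t(\tilde h_j)$ is attained by its third entry for most $j$. With \eqref{e:sratio} we obtain
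\[ \lim_{\mathcal U}\frac{t(\tilde h_j)}{t_j}=\frac1{\tilde\sigma},\qquad
\lim_{\mathcal U}\frac{t'(\tilde h_j)}{t_j'}=\frac1{\tilde\sigma\,|1+bu|}. \]
If $|u|$ was chosen large enough, the first limit exceeds $2$ and the second is less than $1$. This contradicts the choice of the $h_j$.
\end{proof}

We now prove (b). We may assume that some local equivalence exists. By (a) and Lemma~\ref{l:descent}, none of $M$, $M'$, $\hat M$, $\hat M'$ has a spherical point. We claim:
\begin{equation}\label{e:dich}
\begin{gathered}
\text{for each $\eta>0$ there is a $\kappa\in(0,\eta)$ such that}\\
\max\{t(h),t'(h)\}>\eta\ \text{ implies }\ \min\{t(h),t'(h)\}>\kappa.
\end{gathered}
\end{equation}
Indeed, suppose that $t(h_j)>\eta$ and $t'(h_j)\to0$. The maps $\Phi_{q_j,t(h_j)}$ then have an automorphism of $\hat\hs$ as their limit. Composing it with the limit of the $h_j^{[t(h_j)]}$ gives a local equivalence from $\hat M$ to $\HH$, which is impossible. The other case is excluded in the same way, using $\hat M'$.

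Take $\eta$ from Lemma~\ref{l:step} and $\kappa$ from \eqref{e:dich}. If $t'(h)\leq\kappa$, then $t(h)\leq\eta$, and the lemma gives an $\tilde h$ with $t'(\tilde h)\leq\kappa$ and $t(\tilde h)\geq2t(h)$. This can be repeated indefinitely, although all scales are at most $1$. Hence $t'(h)>\kappa$ for every $h$. A second application of \eqref{e:dich} bounds $t(h)$ from below.

Since $h^{[t(h)]}$ has bounded size and both scales are bounded below, $h$ has bounded size. Proposition~\ref{p:segre} gives the common radius. This proves Theorem~\ref{t:bound}.\qed

\section{Proof of Theorem~\ref{t:alex}}

Write $M=\partial D$ and $M'=\partial D'$. Each tangential slice near $p$ lies in a finite dimensional affine subspace, and $h$ maps its boundary into the bounded set $M'$. By the maximum principle, $h$ is bounded on $D$ near $p$. By Zorn's Theorem \cite{Zo}, a G\^ateaux-holomorphic map on a connected open subset of a Banach space is holomorphic as soon as it is bounded near one point. So $h$ is holomorphic on $U$.

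Near $p$ we have $\rho'\circ h=\mu\rho$, and $\mu(p)\neq0$ because $Dh(p)$ is onto. If $Dh(p)v=0$, then $\partial\rho(p)v=0$, and comparison of the Levi forms gives $v=0$. So $h$ is a local equivalence at $p$.

We claim that this germ extends to a global equivalence $M\to M'$. If $M$ has a spherical point, Theorem~\ref{t:bound}(a) identifies both $M$ and $M'$ with $\sph$ by global equivalences, and the claim follows from \cite{La}. Otherwise Theorem~\ref{t:bound}(b) shows that $h$ and $h^{-1}$ continue along all paths in $M$ and $M'$, with bounded size. The continuations are single valued because the boundaries are simply connected, and they are inverse to each other by the identity theorem. This proves the claim.

By Proposition~\ref{p:segre}, the germs of the global equivalence extend to balls of a fixed radius. Small balls centred on $M$ meet $M$ in connected sets. So these extensions fit together to a bounded holomorphic map, still called $h$, on a collar $\Omega=\{|\rho|<3\varepsilon\}$.

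We extend $h$ to $D$ by the usual proof of Hartogs' Theorem. Let $\chi$ be a smooth function of $\rho$ which equals $1$ for $\rho>-\varepsilon$ and $0$ for $\rho<-2\varepsilon$, and extend $\chi h$ by zero to $D\cup\Omega$. The form $\alpha=\bar\partial(\chi h)$, extended by zero to $\hs$, is smooth and closed. It has bounded derivatives and is supported in $D$. For a fixed unit vector $v$ put
\[ u(Z)=-\frac1\pi\int_\C\frac{\alpha(Z+\lambda v)(v)}{\lambda}\,dA(\lambda). \]
Then $u$ is smooth, and $\bar\partial u=\alpha$, as one sees on finite dimensional subspaces containing $v$. The map $u$ is holomorphic on $(\hs\setminus D)\cup\{|\rho|<\varepsilon\}$, which is connected because $M$ is. It vanishes on the open set of those $Z$ for which $Z+\C v$ is far from $D$, hence on all of this connected set. So $F=\chi h-u$ is holomorphic on $D\cup\Omega$ and equals $h$ near $M$. In the same way, $h^{-1}$ extends to a map $G$ holomorphic near $\overline{D'}$.

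Since $\mu(p)>0$, $F$ maps the points of $D$ near $p$ into $D'$. Let $O$ be the component of $D\cap F^{-1}(D')$ which contains them. Then $G\circ F$ is the identity on $O$. A point $Z\in D\cap\partial O$ would satisfy $F(Z)\in M'$, and hence $Z=G(F(Z))\in M$, which is impossible. So $O=D$. By symmetry, $G(D')\subset D$ and $F\circ G$ is the identity on $D'$. Thus $F$ and $G$ are inverse to each other near $\overline D$ and $\overline{D'}$, and $F(D)=D'$.\qed

\end{document}
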